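\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\modmod}{/\!/}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}

\title[The $v_2^1$-self-map of $Z$]{The $v_2^1$-self-map of $Z$: a short proof and a sharp statement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bhattacharya and Egger showed that some $2$-local finite spectra of type $2$ have a $v_2$-self-map of periodicity $1$. We give a short proof, based on the Steinberg module of $GL_4$ and one long exact sequence. Their theorem was asserted for every finite spectrum $Z$ whose cohomology is $A(2)\modmod E(Q_2)$ as an $A(2)$-module. In that generality it is false, and we prove the sharp statement: the self-map exists unless the bottom class $x$ satisfies both $Sq^8Sq^4x=0$ and $Q_0Q_1Sq^8x\neq0$. No computer calculation is used.
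\end{abstract}

\maketitle
\tableofcontents
\begin{center}Keywords: stable homotopy, $v_2$-periodicity, Steenrod algebra\end{center}

\section{Introduction}\label{sec:intro}

All spectra in this paper are $2$-local, and cohomology has coefficients in $\Ft$. A finite spectrum $X$ has \emph{type} $n$ if $K(n)$ is the first Morava $K$-theory that does not vanish on it. As in \cite{BE}, a \emph{$v_n$-self-map of periodicity $k$}, or \emph{$v_n^k$-self-map}, is a map
\[ v:\Sigma^{k(2^{n+1}-2)}X\to X \]
that induces an isomorphism in $K(n)$-homology. In suitable bases of source and target, this isomorphism is multiplication by $v_n^k$. For $n\geq1$, Hopkins and Smith \cite{HS} proved that every type $n$ spectrum has such a map for some $k\geq 1$, but their proof does not say how small $k$ can be.

At height $1$, the Moore spectrum $M(1)$ has minimal periodicity $4$ \cite{Adams66}, while $Y=M(1)\wedge C\eta$ has a $v_1^1$-self-map \cite{DM}. At height $2$, the spectra $M(1,4)$ and $A_1$ have periodicity $32$ \cite{BHHM,BEM}. Bhattacharya and Egger \cite{BE} found height $2$ analogues of $Y$. Our first purpose is to give a short proof of their theorem.

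\begin{main}[Bhattacharya--Egger]\label{main:exist}
There is a nonempty collection of finite $2$-local spectra of type $2$, each of which has a $v_2^1$-self-map.
\end{main}

Let $A$ be the Steenrod algebra, $A(2)$ the subalgebra generated by $Sq^1,Sq^2,Sq^4$, and $Q_i$ the Milnor primitive of degree $2^{i+1}-1$. Put $E=E(Q_2)$ and $B(2)=A(2)\otimes_E\Ft$.

\begin{defn}[\cite{BE}]
The class $\ZZ$ consists of the finite spectra $Z$ with $H^*Z\cong B(2)$ as $A(2)$-modules.
\end{defn}

\begin{notn}
We write $B_2$ for any $A$-module that restricts to $B(2)$, and $x$ for its generator in degree $0$.
\end{notn}

In \cite{BE} the collection in Main Theorem~\ref{main:exist} is taken to be all of $\ZZ$. \emph{That form of the theorem is false.} Our second purpose is to prove the theorem for the largest subclass of $\ZZ$ on which it holds.

\begin{defn}
A module $B_2$ is \emph{exceptional} if $Sq^8Sq^4x=0$ and $Q_0Q_1Sq^8x\neq0$.
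\end{defn}

\begin{main}\label{main:sharp}\leavevmode
\begin{enumerate}
\item Every $Z\in\ZZ$ has type $2$, and every $B_2$ is the cohomology of some $Z\in\ZZ$.
\item A spectrum $Z\in\ZZ$ has a $v_2^1$-self-map if and only if $H^*Z$ is not exceptional.
\item Up to isomorphism there are $32$ modules $B_2$, and $4$ of them are exceptional.
\end{enumerate}
\end{main}

\begin{rem}
The faulty step is the theorem in Section~2 of \cite{BE} (we refer to the arXiv text). It claims that the extension $\Sigma^7B(2)\to A(2)\to B(2)$ comes from an extension of $A$-modules for every $B_2$. The proof considers a relation of degree $7$ in $DB_2\otimes B_2$, where $D$ denotes the dual, and uses that $A$ and $A(2)$ agree through degree $7$. But this module starts in degree $-16$, so operations of degree up to $23$ are involved. The explicit module in the appendix of \cite{BE} has $Sq^8x=0$, so its realizations do have $v_2^1$-self-maps.
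\end{rem}

The closest work after \cite{BE} is that of Bruner \cite{Bruner}. By a computer calculation he found that there are $32$ actions of $A$ on $B(2)$, of which $28$ lift to $A(2)$. These counts are therefore his. We do not use them; Section~\ref{sec:lifts} derives them by hand.

The proof in \cite{BE} takes a module $B_2$ from Roth's classification of the $1600$ actions of $A$ on $A(2)$. It then uses Toda's realization theorem, the algebraic $\mathit{tmf}$ spectral sequence, Brown--Gitler modules and a May differential. We make two simplifications. First, the modules one needs are exactly the $A$-module structures on $A(2)$ in which $Q_3$ acts as zero, and the Steinberg module of $GL_4$ is such a structure. Second, all the information needed about $\Ext$ follows from the exact sequence \eqref{eq:les} and the relation $h_3^3=h_2^2h_4$.

Several ideas are borrowed. The comparison with $k(2)$ in Theorem~\ref{thm:selfmap} is that of \cite{BE}. The use of Steinberg representations and tensor powers to build $A(n)$-free modules goes back to Mitchell \cite{Mitchell} and J.~Smith \cite[Appendix~C]{Ravenel}. The sequence \eqref{eq:les} is the one that underlies the algebraic $\mathit{tmf}$ spectral sequence \cite{BHHM}. Lemma~\ref{lem:vanish} is a vanishing line of the kind studied in \cite{AD}, and Theorem~\ref{thm:realize} is a case of Toda's realization argument \cite{Toda}; we prove both directly. Lemma~\ref{lem:linear} adapts the familiar criterion that a deformation is flat when its relations lift.

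\subsection*{Organization of the paper}
In Section~\ref{sec:modules} we define lifts of $B_2$ and construct one. In Section~\ref{sec:realize} we realize every $B_2$ by a type $2$ spectrum. In Section~\ref{sec:selfmap} we show that $Z$ has a $v_2^1$-self-map exactly when $H^*Z$ has a lift, which completes the proof of Main Theorem~\ref{main:exist}. Section~\ref{sec:lifts} is needed only for Main Theorem~\ref{main:sharp}. It decides which $B_2$ have lifts by solving seven linear equations.

\section{$A$-module structures on $B(2)$}\label{sec:modules}

We recall some facts from \cite{Milnor}. The $Q_i$ are primitive, commute with each other and square to zero. With the convention that $Sq^j=0$ for $j<0$, they satisfy
\begin{equation}\label{eq:comm}
Sq^{2j}Q_i=Q_iSq^{2j}+Q_{i+1}Sq^{2j-2^{i+1}}.
\end{equation}
The algebra $A$ is generated by $Q_0$ and the $Sq^{2j}$. So if $Q_{n+1}$ acts as zero on a module, then $Q_n$ acts $A$-linearly, and every $Q_i$ with $i>n$ acts as zero. Formula \eqref{eq:comm} also shows that $Q_2$ is central in $A(2)$, and hence acts as zero on $B(2)$.

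The algebra $A(2)$ has dimension $64$ and is free over $E(Q_0,Q_1,Q_2)$. The module $B(2)$ has the Milnor basis $Sq(i,j)$, with $i\leq7$ and $j\leq3$. It has dimension $32$, is nonzero exactly in degrees $0,\dots,16$, and is free over $E(Q_0,Q_1)$.

Suppose that $A_2$ is an $A$-module which restricts to $A(2)$ and on which $Q_3$ acts as zero. Then $Q_2$ is $A$-linear on $A_2$, and its kernel equals its image. Hence $B_2=A_2/Q_2A_2$ is an $A$-module restricting to $B(2)$, and there is an exact sequence of $A$-modules
\begin{equation}\label{eq:ext}
0\to\Sigma^7B_2\xrightarrow{\ Q_2\ }A_2\to B_2\to0.
\end{equation}

\begin{defn}
In this situation we call $A_2$ a \emph{lift} of $B_2$.
\end{defn}

By the next lemma, lifts are the same as the symmetric actions of \cite{Bruner}.

\begin{lem}\label{lem:lift}
Let $0\to\Sigma^7B_2\to L\to B_2\to0$ be an extension of $A$-modules with $Q_2L\neq0$. Then $L$ is a lift of $B_2$.
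\end{lem}

\begin{proof}
Since $Q_2$ kills $B_2$, it acts on $L$ as a composite of the projection to $B_2$, a degree-preserving map $f:B_2\to B_2$, and the inclusion. The map $f$ is nonzero and $A(2)$-linear, so it fixes $x$ and is the identity. Thus $Q_2$ is $A$-linear on $L$, with image $\Sigma^7B_2$. It follows that $Q_3=[Sq^8,Q_2]$ acts as zero, and that the class of degree $0$ generates $L$ over $A(2)$. As $\dim L=64$, the module $L$ is free over $A(2)$.
\end{proof}

\begin{prop}\label{prop:steinberg}
Some $B_2$ has a lift.
\end{prop}

\begin{proof}
Let $V\subset H^*(\mathbb{RP}^8)=\Ft[t]/(t^9)$ be the $A$-submodule with basis $u_i=t^{2^i}$, $0\leq i\leq3$. The total square sends $u_i$ to $u_i+u_{i+1}$, where $u_4=0$. The action of $A$ on $V^{\otimes6}$ commutes with permutations of the factors, so it defines a homomorphism
\[ A\to S=\End_{\Sigma_6}(V^{\otimes6}). \]
This homomorphism kills $Q_3$, because $Q_3$ is primitive and acts as zero on $V$. Modules over the Schur algebra $S$ are the polynomial representations of degree $6$ of the group scheme $GL(V)$ \cite{Green}. Each of them is therefore an $A$-module, graded by means of its weight spaces, on which $Q_3$ acts as zero.

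Take the Steinberg module $\St$, the simple representation of highest weight $(3,2,1,0)$. We use two standard facts \cite[II.3.15, II.3.18]{Jantzen}. It has dimension $2^6$. It is generated by a highest weight vector $y$ under the Lie algebra elements $f_0,f_1,f_2$, where $f_i$ sends $u_i$ to $u_{i+1}$ and kills the other basis vectors.

Give $u_i$ height $i$. This defines compatible gradings of $V^{\otimes6}$, $S$ and $\St$. Expand the action of $Sq^{2^i}$ on $V^{\otimes6}$ by the Cartan formula, for $i\leq2$. The terms that change one factor add up to $f_i$, which raises height by $1$. All other terms raise height by at least $2$. Therefore
\[ Sq^{2^{i_1}}\cdots Sq^{2^{i_k}}y\equiv f_{i_1}\cdots f_{i_k}y \]
modulo vectors of greater height. Descending induction on height gives $\St=A(2)y$. Since $\dim\St=64$, it is free over $A(2)$ on $y$. Shifting $y$ to degree $0$ gives a lift of $\St/Q_2\St$.
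\end{proof}

\section{Realization of $B_2$}\label{sec:realize}

Fix any $B_2$. For a bounded below $A$-module $N$ of finite type, put
\[ T^{s,t}(N)=\Ext_A^{s,t}(N\otimes B_2,\Ft). \]
Let $I$ be the kernel of the augmentation $A\modmod A(2)\to\Ft$. The dual of $A\modmod A(2)$ is $\Ft[\zeta_1^8,\zeta_2^4,\zeta_3^2,\zeta_4,\dots]$. Hence the only nonzero class of $I$ below degree $12$ is $Sq^8$, and $Q_2Sq^8=Q_3$ is nonzero in $I$.

The usual shearing isomorphisms give
\[ A\modmod A(2)\otimes N\otimes B_2\cong A\otimes_{A(2)}(N\otimes B(2))\cong A\otimes_EN. \]
So tensoring $I\to A\modmod A(2)\to\Ft$ with $N\otimes B_2$ gives an exact sequence
\begin{equation}\label{eq:les}
T^{s-1,t}(I\otimes N)\xrightarrow{\ \delta\ }T^{s,t}(N)\xrightarrow{\ \rho\ }\Ext_E^{s,t}(N,\Ft).
\end{equation}
Here $\rho$ is restriction to $E$, followed by restriction to the $E$-submodule $N\otimes x$.

\begin{lem}\label{lem:vanish}
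If $N$ vanishes below degree $m$, then $T^{s,t}(N)=0$ for $t<m+7s$.
\end{lem}

\begin{proof}
The right term of \eqref{eq:les} vanishes in this range, because $|Q_2|=7$. The left term vanishes by induction on $s$, because $I\otimes N$ vanishes below degree $m+8$.
\end{proof}

We use the following standard property of the Adams spectral sequence for maps between finite spectra. A permanent cycle in $\Ext^1$ is represented by a map that is zero in cohomology, and the cohomology of its cofiber is the corresponding extension.

\begin{thm}\label{thm:realize}
There is a finite spectrum $Z$ with $H^*Z\cong B_2$ as $A$-modules.
\end{thm}

\begin{proof}
Let $B^{>n}\subset B_2$ be the submodule of classes of degree greater than $n$, and let $B^{\leq n}$ be the quotient. The sphere realizes $B^{\leq0}$. Suppose that a finite spectrum $X$ realizes $B^{\leq n}$, where $n\leq15$. The extension $B^{\leq n+1}\to B^{\leq n}$ is given by finitely many classes in $\Ext_A^{1,n+1}(B^{\leq n},\Ft)$. Their Adams differentials lie in the middle term of the exact sequence
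\[ \Ext_A^{s-1,t}(B^{>n},\Ft)\to\Ext_A^{s,t}(B^{\leq n},\Ft)\to T^{s,t}(\Ft), \]
with $s\geq3$ and $t=s+n-1$. The left term is zero because $t-(s-1)=n$ and $B^{>n}$ starts in degree $n+1$. The right term is zero by Lemma~\ref{lem:vanish}, because $t-s\leq14<6s$. So the classes are represented by maps $S^n\to X$, and attaching cells along these maps realizes $B^{\leq n+1}$.
\end{proof}

\begin{lem}\label{lem:K}
Let $X$ be a finite spectrum.
\begin{enumerate}
\item If $H^*X$ is free over $E(Q_n)$, then $K(n)_*X=0$.
\item If $H^*X$ lies in degrees $0,\dots,23$, is nonzero in degree $11$, and is killed by $Q_2$, then $K(2)_*X\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $n\geq1$, the first differential in the Atiyah--Hirzebruch spectral sequence for $K(n)^*X$ is $v_nQ_n$ (see \cite{Yagita}, and \cite{BBKL} for the prime $2$). For $n=0$ use the Bockstein spectral sequence. This proves (1). In (2), all later differentials have length at least $13$, so a class of degree $11$ can neither support one nor be hit by one.
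\end{proof}

\begin{cor}\label{cor:type}
Every $Z\in\ZZ$ has type $2$.
\end{cor}

\begin{proof}
Apply part (1) of the lemma with $n=0,1$, and then part (2).
\end{proof}

\section{Existence of a $v_2^1$-self-map of $Z$}\label{sec:selfmap}

\begin{lem}\label{lem:targets}
For every $B_2$ we have $\Ext_A^{s,s+5}(B_2,B_2)=0$ for $s\geq4$, and the restriction
\[ \Ext_A^{3,8}(B_2,B_2)\to\Ext_E^{3,8}(B_2,B_2) \]
is injective.
\end{lem}

\begin{proof}
Let $N=DB_2$, so that $\Ext_A^{s,t}(B_2,B_2)=T^{s,t}(N)$. The module $N$ starts with a single class in degree $-16$. Lemma~\ref{lem:vanish} gives the first claim, since $s+5<7s-16$ for $s\geq4$. The map $\rho$ factors through restriction to $E$. So for the second claim it suffices to show that the last map in the chain
\[ T^{0,8}(I^{\otimes3}\otimes N)\xrightarrow{\delta}T^{1,8}(I^{\otimes2}\otimes N)\xrightarrow{\delta}T^{2,8}(I\otimes N)\xrightarrow{\delta}T^{3,8}(N) \]
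is zero.

Over $E$, the module $I$ is the sum of a free module and a trivial module in degrees $\geq12$. Hence $I^{\otimes k}\otimes N$ is the sum of a free module and a trivial module in degrees $\geq12k-16$. For $s\geq1$ it follows that
\[ \Ext_E^{s,t}(I^{\otimes k}\otimes N,\Ft)=0\quad\text{if } t<12k-16+7s. \]
This applies to $t=8$ and $(k,s)=(2,1)$ or $(1,2)$. By \eqref{eq:les}, the first two maps in the chain are onto.

The module $I^{\otimes3}\otimes N\otimes B_2$ starts with a single class in degree $8$. So the first group in the chain is generated by $\pi^{\otimes3}\otimes\lambda$, where $\pi:I\to\Sigma^8\Ft$ and $\lambda:N\otimes B_2\to\Sigma^{-16}\Ft$ are the projections to the bottom classes. The pushout of $I\to A\modmod A(2)\to\Ft$ along $\pi$ is the extension $h_3$. Thus the image of the generator in $T^{3,8}(N)$ is $h_3^3\lambda$. Now $h_3^3=h_2^2h_4$ in $\Ext_A(\Ft,\Ft)$ \cite{Adams60}, and $h_2\lambda$ lies in $T^{1,-12}(N)$, which is zero by Lemma~\ref{lem:vanish}. Hence $h_3^3\lambda=0$.
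\end{proof}

\begin{thm}\label{thm:selfmap}
A spectrum $Z\in\ZZ$ has a $v_2^1$-self-map if and only if $B_2=H^*Z$ has a lift.
\end{thm}

\begin{proof}
Suppose that $A_2$ is a lift, and let $\overline v_2\in\Ext_A^{1,7}(B_2,B_2)$ be the class of \eqref{eq:ext}. We claim that it is a permanent cycle in the Adams spectral sequence of $R=DZ\wedge Z$. By Lemma~\ref{lem:targets} only $d_2$ can be nonzero on it.

Connective Morava $K$-theory has $H^*k(2)=A\otimes_E\Ft$ \cite{BM}. Its Adams $E_2$-page is $\Ft[v_2]$, which lies in even stems, so $v_2$ is a permanent cycle. The units of $k(2)$ and $R$ give maps
\[ R\longrightarrow k(2)\wedge R\longleftarrow k(2). \]
On $E_2$-pages the first is the restriction $\Ext_A(B_2,B_2)\to\Ext_E(B_2,B_2)$, and the second sends $v_2$ to $v_2\cdot1_{B_2}$. As a sequence of $E$-modules, \eqref{eq:ext} is the tensor product of $\Sigma^7\Ft\to E\to\Ft$ with $B_2$. So $\overline v_2$ restricts to the permanent cycle $v_2\cdot1_{B_2}$. Therefore $d_2\overline v_2$ restricts to zero, and $d_2\overline v_2=0$ by Lemma~\ref{lem:targets}.

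Let $v:\Sigma^6Z\to Z$ represent $\overline v_2$. Its cofiber has cohomology $A_2$, which is free over $E$. By Lemma~\ref{lem:K}(1), the map $K(2)_*v$ is an isomorphism.

Conversely, let $v:\Sigma^6Z\to Z$ be a $K(2)$-isomorphism. It kills $x$ for degree reasons, so it is zero in cohomology. The cohomology $L$ of its cofiber is thus an extension of $B_2$ by $\Sigma^7B_2$. The cofiber is $K(2)$-acyclic, so $Q_2L\neq0$ by Lemma~\ref{lem:K}(2). By Lemma~\ref{lem:lift}, $L$ is a lift.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:exist}]
Take the collection of all $Z\in\ZZ$ whose cohomology has a lift. It is nonempty by Proposition~\ref{prop:steinberg} and Theorem~\ref{thm:realize}. Its members have type $2$ by Corollary~\ref{cor:type}, and they have $v_2^1$-self-maps by Theorem~\ref{thm:selfmap}.
\end{proof}

\section{Lifts of $B_2$}\label{sec:lifts}

It remains to prove the following algebraic statement.

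\begin{thm}\label{thm:classify}
Up to isomorphism there are $32$ modules $B_2$, and $4$ of them are exceptional. A module $B_2$ has a lift if and only if it is not exceptional.
\end{thm}

We first set all the $Q_i$ equal to zero, which leaves an $8$-dimensional module. Restoring the $Q_i$ is then a linear problem.

\subsection{The doubles of $A(1)$}
Let $J\subset A$ be the ideal generated by all the $Q_i$. Put $\Phi=A/J$, and write $P^j$ for the class of $Sq^{2j}$. We call half the degree the \emph{weight}. As is well known, $\Phi$ graded by weight is a copy of $A$, with $P^j$ in the role of $Sq^j$. The image of $A(2)$ in $\Phi$ is the corresponding copy $\Phi(1)$ of $A(1)$.

The $\Phi$-module $M=B_2/JB_2$ is free over $\Phi(1)$ on one generator $x_0$. It has the following basis, indexed by weight:
\begin{gather*}
x_0,\quad x_1=P^1x_0,\quad x_2=P^2x_0,\quad x_3=P^1x_2,\quad y_3=P^2x_1,\\
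x_4=P^1y_3=P^2x_2,\quad x_5=P^2x_3,\quad x_6=P^1x_5=P^2x_4.
\end{gather*}
All other values of $P^1$ and $P^2$ on this basis are zero. There are four $\Phi$-modules of this kind \cite{DM}. They are given by
\[ P^4x_0=ax_4,\qquad P^4x_1=x_5,\qquad P^4x_2=bx_6,\qquad a,b\in\Ft. \]
Fix one of them, and put $\tau=P^4+P^3P^1$.

\begin{lem}\label{lem:resolution}
Through weight $11$, the annihilator of $x_0$ is generated by
\[ r_4=P^4+aP^3P^1,\quad r_6=P^4P^2+bP^5P^1,\quad r_7=P^4P^2P^1,\quad r_8=P^8, \]
and the relations among these are generated by
\begin{align*}
s_8&:\quad \tau r_4+P^2r_6+aP^1r_7=0,\\
s_{10}&:\quad bP^5P^1r_4+\tau r_6+(P^2P^1+bP^3)r_7=0,\\
s_{11}&:\quad \tau r_7=0.
\end{align*}
\end{lem}

\begin{proof}
The $r_j$ kill $x_0$. The three relations hold because the Adem relations give
\begin{gather*}
\tau r_4=P^6P^2+aP^5P^2P^1,\qquad P^2r_6=P^6P^2,\qquad P^1r_7=P^5P^2P^1,\\
P^5P^1r_4=P^9P^1,\qquad \tau r_6=P^6P^3P^1+b(P^9P^1+P^7P^2P^1),\\
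P^2P^1r_7=P^6P^3P^1,\qquad P^3r_7=P^7P^2P^1,\qquad P^4r_7=P^3P^1r_7=P^7P^3P^1.
\end{gather*}
We obtain a complex $0\to F_2\to F_1\to\Phi\to M\to0$, with $F_1$ free on symbols $[r_j]$ and $F_2$ free on the $s_i$. Its terms are bounded below and free over $\Phi(1)$. So exactness through weight $11$ can be checked after applying $\Ft\otimes_{\Phi(1)}-$.

The space $\Ft\otimes_{\Phi(1)}\Phi$ has as a basis the admissible monomials $P^{i_1}P^{i_2}\cdots$ with $4\mid i_1$ and $2\mid i_2$, and the other admissible monomials vanish in it. In weights $1,\dots,11$ this basis is
\[ P^4,\quad P^4P^2,\quad P^4P^2P^1,\quad P^8,\quad P^8P^2,\quad P^8P^2P^1. \]
Using $P^4P^6=P^{10}+P^8P^2$, we see that these are the images of
\[ [r_4],\quad [r_6],\quad [r_7],\quad [r_8],\quad P^4P^2[r_4],\quad P^4P^2P^1[r_4]. \]
The other basis elements of $\Ft\otimes_{\Phi(1)}F_1$ in this range are $P^4[r_4]$, $P^4[r_6]$ and $P^4[r_7]$. They are the images of $s_8$, $s_{10}$ and $s_{11}$, which form a basis of $\Ft\otimes_{\Phi(1)}F_2$ in this range.
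\end{proof}

\subsection{Restoring the Milnor primitives}
For $n=1,2$, put
\[ \Gamma_n=A/(Q_{n+1},Q_{n+2},\dots),\qquad E_n=E(Q_0,\dots,Q_n). \]
We write $J$ also for its image in $\Gamma_n$. By \eqref{eq:comm} and the Milnor basis, $\Gamma_n$ is free over $E_n$, and $\Ft\otimes_{E_n}\Gamma_n=\Gamma_n/J=\Phi$.

An \emph{$n$-thickening} of $M$ is a $\Gamma_n$-module $L$ that is free over $E_n$ and has $L/JL\cong M$. Such an $L$ has dimension $2^{n+4}$ and is generated over $A(2)$ by its class $x$ of degree $0$. So the $1$-thickenings of the four modules $M$ are exactly the modules $B_2$, and the $2$-thickenings are exactly their lifts.

Put $w_2=Q_0Q_1$, $w_4=Q_0Q_2$ and $w_5=Q_1Q_2$, again indexed by weight. Let $W_1$ have basis $w_2$, and let $W_2$ have basis $w_2,w_4,w_5$. The $Q_i$ have odd degree, and $\Phi$ lies in even degrees. So the even part $J^{\ev}$ of $J\subset\Gamma_n$ is $W_n\otimes\Phi$. It has square zero, and is therefore a $\Phi$-bimodule. By \eqref{eq:comm}, the left action on it, and on its quotient $W_n\otimes M$, is
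\begin{equation}\label{eq:action}
\begin{aligned}
P^j(w_2z)&=w_2P^jz+w_4P^{j-2}z+w_5P^{j-3}z,\\
P^j(w_4z)&=w_4P^jz+w_5P^{j-1}z,\\
P^j(w_5z)&=w_5P^jz,
\end{aligned}
\end{equation}
where $w_4=w_5=0$ if $n=1$.

Write the relation $s_i$ as $\sum_js_{ij}r_j=0$. A hat will mean that each $P^k$ is replaced by $Sq^{2k}$. Then $\sum_j\hat s_{ij}\hat r_j$ lies in $J^{\ev}$; let $\omega_i$ be its image in $W_n\otimes M$. Since $J^{\ev}\hat r_j$ maps to zero there, any other preimages of the $s_{ij}$ give the same $\omega_i$.

\begin{lem}\label{lem:linear}
Isomorphism classes of $n$-thickenings of $M$ correspond bijectively to tuples $(z_4,z_6,z_7,z_8)$, with $z_j\in W_n\otimes M$ of weight $j$, such that
\begin{equation}\label{eq:system}
\sum_js_{ij}z_j=\omega_i\qquad(i=8,10,11).
\end{equation}
The correspondence is $z_j=\hat r_jx$. Passing from a $2$-thickening $L$ to $L/Q_2L$ corresponds to setting $w_4=w_5=0$.
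\end{lem}

\begin{proof}
By Lemma~\ref{lem:resolution}, we can complete the $r_j$ and $s_i$ to full sets of generators and relations by adding ones of weight at least $12$. These contribute no unknowns and no equations, because $W_n\otimes M$ vanishes in such weights.

Given any tuple $(z_j)$, choose preimages $\tilde z_j\in J^{\ev}$. Let $K\subset\Gamma_n$ be the left ideal generated by the elements $g_j=\hat r_j+\tilde z_j$. Then $L=\Gamma_n/K$ satisfies $L/JL=M$. It is free over $E_n$ if and only if
\[ \Tor_1^{E_n}(\Ft,L)=\ker(K/JK\to\Phi) \]
is zero. This kernel is generated over $\Phi$ by the classes of the elements $\sum_j\hat s_{ij}g_j\in J^{\ev}$. The even part of $JK$ is
\[ \sum_jJ^{\ev}g_j=W_n\otimes\sum_j\Phi r_j, \]
which is the kernel of $J^{\ev}\to W_n\otimes M$. The image of $\sum_j\hat s_{ij}g_j$ in $W_n\otimes M$ is $\omega_i+\sum_js_{ij}z_j$. Hence $L$ is a thickening exactly when \eqref{eq:system} holds.

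Conversely, let $L$ be any thickening. The even part of $JL$ is $J^{\ev}x\cong W_n\otimes M$, and we define $z_j=\hat r_jx$ in it. Then $L$ is a quotient of the module $\Gamma_n/K$ built from these $z_j$. That module has dimension at most $\dim E_n\cdot\dim M=\dim L$, so it equals $L$. The two constructions are therefore inverse to each other. The last claim follows from the formula $z_j=\hat r_jx$.
\end{proof}

\subsection{Solving the equations}

\begin{proof}[Proof of Theorem~\ref{thm:classify}]
The unknown $z_8$ does not occur in \eqref{eq:system}. Write the others as
\begin{align*}
z_4&=\alpha\,w_2x_2+c_1w_4x_0,\\
z_6&=\beta\,w_2x_4+c_2w_4x_2+c_3w_5x_1,\\
z_7&=\gamma\,w_2x_5+c_4w_4x_3+c_5w_4y_3+c_6w_5x_2.
\end{align*}
From \eqref{eq:action} we have $\tau(w_2z)=w_2\tau z+w_4P^2z$ and $\tau(w_4z)=w_4\tau z+w_5P^2P^1z$. Substituting, we find the following coefficient matrix for \eqref{eq:system}. The first four rows come from $s_8$, the next two from $s_{10}$, and the last from $s_{11}$.
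\[
\begin{array}{c|ccc|cccccc}
 &\alpha&\beta&\gamma&c_1&c_2&c_3&c_4&c_5&c_6\\ \hline
w_2x_6&b+1&1&a&0&0&0&0&0&0\\ \hline
w_4x_4&1&1&0&a+1&1&0&0&a&0\\
w_5x_3&0&0&0&0&1&0&a&0&a\\
w_5y_3&0&0&0&1&0&1&0&a&0\\
w_4x_6&b&1&b+1&b&b+1&0&b&1&0\\
w_5x_5&b&0&b&b&1&1&b+1&0&1\\
w_5x_6&0&0&0&0&0&0&0&1&b+1
\end{array}
\]

For $n=1$ only the first row is present. It determines $\beta$ from $\alpha$ and $\gamma$, and there are two choices of $z_8\in\Ft\{w_2x_6\}$. So each of the four modules $M$ has eight $1$-thickenings, and there are $32$ modules $B_2$.

Such a module has a lift exactly when the other six equations can be solved for $c_1,\dots,c_6$. We compute the kernel of the lower right $6\times6$ block $\Delta$.

\emph{Case $a=0$.} The first three rows of $\Delta$ give $c_1=c_2=c_3=0$. The next two give $c_5=bc_4$ and $c_6=(b+1)c_4$, and then the last gives $c_4=0$. So $\Delta$ is invertible.

\emph{Case $a=1$.} The first three rows give $c_5=c_2$, $c_4=c_2+c_6$ and $c_3=c_1+c_2$. The last three become
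\[ b(c_1+c_6)=0,\qquad (b+1)(c_1+c_2)+bc_6=0,\qquad c_2=(b+1)c_6. \]
If $b=1$ these force every $c_i$ to vanish. If $b=0$ they say $c_1=c_2=c_6$, so $\Delta$ has rank $5$.

Thus $B_2$ has a lift whenever $(a,b)\neq(1,0)$. Now let $(a,b)=(1,0)$. The rows $w_4x_4$ and $w_4x_6$ of $\Delta$ are equal, and this is the only dependence among its rows. So a lift exists exactly when the sum of these two equations holds. Add to this sum the equation $w_2x_6$, which holds already. The left side becomes $\beta$. The right side becomes the coefficient of $w_4x_6$ in $P^2\omega_8+\omega_{10}$, by \eqref{eq:action}.

We compute this coefficient. Since $P^2\tau=P^6$ and $P^2P^2+\tau=P^4$, the relation $P^2s_8+s_{10}$ reads $P^6r_4+P^4r_6=0$. So $P^2\omega_8+\omega_{10}$ is the image of
\[ \Omega=Sq^{12}(Sq^8+Sq^6Sq^2)+Sq^8Sq^8Sq^4. \]
The Adem relations give
\begin{align*}
Sq^{12}Sq^8&=Sq^{15}Sq^5+Sq^{14}Sq^6,\\
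Sq^8Sq^8Sq^4&=(Sq^{15}Sq^1+Sq^{14}Sq^2+Sq^{12}Sq^4)Sq^4\\
&=Sq^{15}Sq^5+Sq^{14}(Sq^6+Sq^5Sq^1)+Sq^{12}(Sq^7Sq^1+Sq^6Sq^2).
\end{align*}
By \eqref{eq:comm} we have $Sq^{2j+1}Sq^1=Q_0Sq^{2j}Q_0=w_2Sq^{2j-2}$. Hence
\[ \Omega=Sq^{14}Sq^5Sq^1+Sq^{12}Sq^7Sq^1=Sq^{14}w_2Sq^2+Sq^{12}w_2Sq^4. \]
Its image is $P^7(w_2x_1)+P^6(w_2x_2)$, whose $w_4$-component is $P^5x_1+P^4x_2=x_6$. So a lift exists exactly when $\beta=1$.

We have shown that $B_2$ has no lift exactly when $a=1$ and $b=\beta=0$. There are four such modules, since $\alpha+\gamma$ is then prescribed and $z_8$ is free. Finally, $Q_0Q_1Sq^8x=a\,w_2x_4$. The class $Sq^8Sq^4x$ maps to $bx_6$ in $M$, and when $b=0$ it equals $z_6=\beta\,w_2x_4$. So the condition $a=1$, $b=\beta=0$ says exactly that $B_2$ is exceptional.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:sharp}]
Part (1) is Corollary~\ref{cor:type} together with Theorem~\ref{thm:realize}. Parts (2) and (3) follow from Theorems~\ref{thm:selfmap} and~\ref{thm:classify}.
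\end{proof}

\begin{rem}
The same equations count the lifts. Once $B_2$ is fixed, there are $8$ choices for $z_8$. So each of the $24$ modules with $(a,b)\neq(1,0)$ has $8$ lifts, and each of the other $4$ non-exceptional modules has $16$. The total is $256$, which agrees with the number of symmetric actions found by computer in \cite{Bruner}.
\end{rem}

\end{document}
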